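\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\tors}{\mathbf{Tors}}
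\DeclareMathOperator{\gerb}{\mathbf{Gerb}}
\DeclareMathOperator{\PIC}{\mathbf{Pic}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}

\title{Fiber integration of higher gerbes over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aldrovandi and Ramachandran recovered the Deligne pairing of a smooth family of curves over a smooth variety by integrating a $\cK_2$-gerbe along the fibers. We prove such a factorization for every proper flat morphism of finite presentation, in any relative dimension $n$ and over any scheme. The integration functor is defined on all $n$-gerbes with band $\cK_{n+1}$ and commutes with every base change.

The main tool is of independent interest: a line bundle on an excellent ring of finite dimension is the same thing as a compatible system of line bundles on its excellent algebras of dimension at most two.

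Examples show that the factorization fails in the \'etale topology, and that over a singular base there is no analogous integration with values in $\cK_2$-gerbes.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a scheme and let $n\ge 0$. By an \emph{$n$-family} we mean a proper flat morphism $\pi\colon X\to S$ of finite presentation whose fibers have dimension at most $n$. An $n$-family has a Deligne pairing
\[
  \Psi_{X/S}\colon \tors_X(\Gm)^{n+1}\lto \tors_S(\Gm),\qquad
  (L_0,\dots,L_n)\longmapsto\langle L_0,\dots,L_n\rangle ,
\]
whose definition is recalled in \S\ref{sec:det}.

Write $\cK_j$ for the Zariski sheafification of $K_j$. Suppose that $S$ is a smooth variety over a field and that $\pi$ is a smooth projective curve. In this case Aldrovandi and Ramachandran \cite[Theorem~1]{AR}, confirming a conjecture of Patnaik, showed that $\langle L,M\rangle$ is the integral along the fibers of the $\cK_2$-gerbe $L\cup M$. We remove all of these hypotheses.

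\begin{theorem}\label{main}
For every $n$-family $\pi\colon X\to S$, the functor $\Psi_{X/S}$ is isomorphic to a composite
\[
  \tors_X(\Gm)^{n+1}\overset{\cup}{\lto}\gerb^n_X(\cK_{n+1})
  \xrightarrow{\ \int_\pi\ }\tors_S(\Gm),
\]
in which $\cup$ is multi-additive and $\int_\pi$ is additive. The two functors and the isomorphism commute with arbitrary base change.
\end{theorem}

Here $\gerb^n_X(\cK_{n+1})$ is the Picard $(n+1)$-groupoid of $n$-gerbes with band $\cK_{n+1}$; for $n=1$ these are ordinary gerbes. The base may be singular, non-reduced, non-Noetherian or of mixed characteristic, and the fibers need not be reduced, equidimensional or projective. In particular, $\int_\pi$ gives homomorphisms
\[
  H^{n+1}(X,\cK_{n+1})\lto\Pic(S),\qquad H^n(X,\cK_{n+1})\lto\cO(S)^\times
\]
in this generality.

The construction of \cite{AR} rests on the Gersten resolution and on the vanishing of $\R^2\pi_*\cK_2$. Over a singular base the resolution is not available, and the vanishing is false (Proposition~\ref{nonhorizontal}). We deduce Theorem~\ref{main} instead from the following three results. The first involves no $K$-theory. We write $\PIC(A)$ for the groupoid of line bundles on a ring $A$.

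\begin{theorem}\label{test}
Let $A$ be an excellent ring of finite dimension. Let $B$ run through the category of excellent $A$-algebras of dimension at most $r$. Then the functor
\[
  \PIC(A)\lto \lim_{B}\PIC(B)
\]
is fully faithful for $r=1$, and is an equivalence for $r=2$.
\end{theorem}

Let $K_{\le n+1}$ be the Postnikov truncation of the sheaf of $K$-theory spectra, and let $\PIC^\ZZ$ denote graded line bundles. If $S$ is Noetherian of dimension $d$, the fiber of $K(X)\to\Gamma(X,K_{\le n+1})$ is $(2-d)$-connective. This estimate is useful only for $d\le2$, but Theorem~\ref{test} says that such bases are enough. We obtain:

\begin{theorem}\label{trunc}
The determinant of cohomology $\lambda_\pi\colon\tau_{\ge0}K(X)\to\PIC^\ZZ(S)$ factors through an additive functor
\[
  \bar\lambda_\pi\colon \tau_{\ge0}\Gamma(X,K_{\le n+1})\lto\PIC^\ZZ(S),
\]
naturally for cartesian squares of $n$-families. The space of such natural factorizations is contractible.
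\end{theorem}

We define $\int_\pi$ by restricting $\bar\lambda_\pi$ to the top layer $\cK_{n+1}[n+1]$ of $K_{\le n+1}$. It remains to identify it.

\begin{theorem}\label{compare}
Let $\pi\colon X\to S$ be an $n$-family.
\begin{enumerate}
\item[(i)] There is a natural isomorphism $\int_\pi L_0\cup\dots\cup L_n\cong\langle L_0,\dots,L_n\rangle$, compatible with base change.
\item[(ii)] Let $n\ge1$ and let $D\subset X$ be a relative effective Cartier divisor. There is an isomorphism
\[
  \int_\pi\cO(D)\cup G\;\cong\;\int_{\pi|_D}G|_D
\]
of additive functors of $G\in\gerb^{n-1}_X(\cK_n)$, compatible with base change.
\item[(iii)] Suppose that $X$ and $S$ are smooth varieties over a field and that the fibers have pure dimension $n$. Then $\int_\pi$ is isomorphic to the functor given by the pushforward of Gersten complexes. It induces $\pi_*\colon\CH^{n+1}(X)\to\CH^1(S)$, and it agrees with the functor of \cite{AR} when the latter is defined.
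\end{enumerate}
\end{theorem}

Two further extensions of Theorem~\ref{main} are false. The Zariski topology can be replaced by the Nisnevich topology, but not by the \'etale one (Remark~\ref{nis} and Proposition~\ref{etale}). The introduction of \cite{AR} also points to pairings with values in $\cK_2$-gerbes on a smooth base. Already over a nodal curve, no integration with values in $\cK_2$-gerbes satisfies the projection formula (Proposition~\ref{weight2}).

The pairing itself has been studied in great generality. After the work of Deligne \cite{De}, Elkik \cite{El} and Ducrot \cite{Du}, it is known to be multi-additive for locally projective flat equidimensional families over any base \cite{BE,EF}. Osipov \cite{Os} has recently constructed it from reciprocity laws for families of geometrically reduced curves over any base. There are also non-flat variants \cite{MG,Li}, which we do not consider. These works do not integrate general gerbes. For smooth varieties, integration in any relative dimension comes from the covariance of Gersten complexes \cite{Gi,Ro}. The idea of integrating by factoring the determinant through a truncation of $K$-theory is taken from Gaitsgory \cite[\S3]{Ga} and Zhao \cite[\S1.4]{Zh}, who use it for smooth curves over regular bases. Our contribution is the passage to all bases and all proper flat families, by means of Theorem~\ref{test}.

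\subsection*{Organization}
Section~\ref{sec:K} collects the facts on $K$-theory that we use, and defines $\Psi_{X/S}$ and $\cup$. Theorem~\ref{test} is proved in Section~\ref{sec:test} and Theorem~\ref{trunc} in Section~\ref{sec:int}. Section~\ref{sec:comp} contains the proofs of Theorems~\ref{compare} and~\ref{main}. The counterexamples are in Section~\ref{sec:ex}.

\subsection*{Notations}
Sheaves and cohomology refer to the Zariski topology unless we say otherwise. We identify Picard $\infty$-groupoids with connective spectra; an additive functor is a map of spectra. An object is $m$-connective if its homotopy vanishes in degrees less than $m$. For an abelian sheaf $\mathcal A$ we put
\[
  \gerb^n_X(\mathcal A)=\tau_{\ge0}\bigl(\R\Gamma(X,\mathcal A)[n+1]\bigr).
\]
This is $\tors_X(\mathcal A)$ for $n=0$ and the $2$-groupoid of $\mathcal A$-gerbes for $n=1$; see \cite[\S7.2.2]{Lu}, where the index is shifted by one. The constant sheaf of sphere spectra is $\Sph$.

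To avoid questions of size, fix any infinite cardinal $\kappa$ with $\kappa^{\aleph_0}=\kappa$. Let $\E$ be the category of excellent rings of finite dimension and of cardinality at most $\kappa$, and let $\E_r$ be the full subcategory of rings of dimension at most $r$. The rings in Theorem~\ref{test} are taken in $\E$. This category is stable under localization and under passage to algebras of finite type. It contains every complete Noetherian local ring whose residue field it contains.

\section{$K$-theory sheaves and Deligne's construction}\label{sec:K}

\subsection{The Postnikov tower}\label{sec:post}
Let $K$ be non-connective algebraic $K$-theory. It is a sheaf of commutative ring spectra on quasi-compact quasi-separated schemes \cite[\S8]{TT}, and we extend it to all schemes as a sheaf. Let $K_{\ge m}$ be the sheafification of $\tau_{\ge m}K$. There are fiber sequences
\[
  K_{\ge m+1}\to K\to K_{\le m},\qquad K_{\ge m+1}\to K_{\ge m}\to\cK_m[m],
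\]
and products $K_{\ge a}\otimes K_{\ge b}\to K_{\ge a+b}$. These are compatible with the product of $K$ and with the products $\cK_a[a]\otimes\cK_b[b]\to\cK_{a+b}[a+b]$. We need two standard facts.

\smallskip\noindent\emph{Dimension.}
On a Noetherian scheme of dimension at most $e$, the global sections of an $m$-connective sheaf of spectra are $(m-e)$-connective \cite[\S7.2.4]{Lu}, \cite[\S3]{CM}. For an $n$-family over a Noetherian ring of dimension $d$ we may take $e=n+d$.

\smallskip\noindent\emph{Continuity.}
If $X$ is of finite presentation over a ring $A_0$, the functor $A\mapsto K(X_A)$ on $A_0$-algebras preserves filtered colimits \cite[\S7]{TT}. Sheafification keeps this property. Indeed, quasi-compact opens descend to a finite stage, and the sheaf condition is the Mayer--Vietoris condition, which is stable under filtered colimits. So the property holds for the global sections of $K_{\ge m}$, $K_{\le m}$ and $\cK_m[m]$, and of their inverse images on a finitely presented closed subscheme.

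\subsection{The determinant of cohomology}\label{sec:det}
For an $n$-family, $\R\pi_*$ preserves perfect complexes and commutes with base change \cite[Tag 0B91]{St}. The determinant is a natural map of connective spectra $\tau_{\ge0}K(S)\to\PIC^\ZZ(S)$ \cite[Appendix]{BS}. Their composite is the determinant of cohomology $\lambda_\pi$. The Deligne pairing is the line bundle underlying
\begin{equation}\label{eq:pairing}
  \lambda_\pi\Bigl(\prod_{i=0}^n([L_i]-1)\Bigr)
  \;\cong\;\bigotimes_{I\subset\{0,\dots,n\}}
  \Bigl(\det\R\pi_*\bigotimes_{i\in I}L_i\Bigr)^{(-1)^{n+1-|I|}}.
\end{equation}
This description is due to Deligne \cite{De} for curves and to Ducrot \cite{Du} in higher dimension; see also \cite[\S6]{EF}. For $n=0$ it gives the norm $N_{X/S}(L_0)$.

\subsection{The cup product}\label{sec:cup}
Multiplication in $K$-theory gives a map
$\Gm[1]\otimes^{\mathbf L}\dots\otimes^{\mathbf L}\Gm[1]\to\cK_{n+1}[n+1]$,
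with $n+1$ factors on the left. On global sections it induces the functor
\[
  \cup\colon\tors_X(\Gm)^{n+1}\lto\gerb^n_X(\cK_{n+1}).
\]
It is multi-additive and commutes with pullback by construction. For $n=1$ it gives the gerbe $G_{L,M}$ of \cite[\S4]{AR}, whose classifying map is the cup product.

The pointed map $\mathrm B\Gm\to\Omega^\infty K$, $L\mapsto[L]-1$, has connected source. It therefore lifts uniquely to a pointed map
\[
  \ell\colon \mathrm B\Gm\lto\Omega^\infty K_{\ge1}.
\]
The composite of $\ell$ with $K_{\ge1}\to\cK_1[1]=\Gm[1]$ is the identity, since this is so on $\pi_1$. Hence the product $\ell(L_0)\cdots\ell(L_n)$ is a point of $\Gamma(X,K_{\ge n+1})$, natural in $X$ and the $L_i$, and its two images are
\begin{equation}\label{eq:lift}
  \prod_i([L_i]-1)\ \text{ in } K(X),\qquad
  L_0\cup\dots\cup L_n\ \text{ in }\Gamma(X,\cK_{n+1}[n+1]).
\end{equation}

\section{Line bundles and test rings of dimension two}\label{sec:test}

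In this section we prove Theorem~\ref{test}. All rings belong to $\E$. An \emph{$r$-system} on $A$ is an object $L=(L_B)$ of the limit in Theorem~\ref{test}. Thus it consists of a line bundle $L_B$ on each $A$-algebra $B\in\E_r$, together with transitive base change isomorphisms. An $r$-system on $A$ restricts to one on every $A$-algebra.

\subsection{Formal sections}
A \emph{formal section} of a system $L$ is a compatible choice of elements $s_B\in L_B$, for all Artinian local $A$-algebras $B$. Every such $B$ is an algebra over some $A_\fp/\fp^kA_\fp$. So a formal section amounts to an element of $\lim_kL_{A_\fp/\fp^kA_\fp}$ for each prime $\fp$, with no relation between different primes. We use the same language for a line bundle, viewed as a system.

A formal section is \emph{algebraic over} an $A$-algebra $B$ if its restriction to $B$ is induced by an element of $L_B$. This element is unique, by Krull's intersection theorem. An \emph{arc} over $A$ is an $A$-algebra which is complete local of dimension one and has irreducible spectrum. Arcs need not be reduced.

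\begin{lemma}\label{germs}
Let $P$ be a line bundle on a Noetherian scheme. A family of germs $a_x\in P_x$ which is compatible with generization comes from a unique section of $P$.
\end{lemma}

\begin{proof}
Extend $a_x$ to a section $a$ on a neighborhood $V$ of $x$. Shrink $V$ until all its associated points are generizations of $x$. For $y\in V$, the germs $a$ and $a_y$ agree at every associated point of $\Spec\cO_y$, so they are equal.
\end{proof}

\begin{lemma}\label{arcs}
Let $P$ be a line bundle on $A$. A formal section $s$ of $P$ which is algebraic over every arc is algebraic over $A$.
\end{lemma}

\begin{proof}
The hypothesis passes to all $A$-algebras. We use induction on $\dim A$; dimension zero is clear. By Lemma~\ref{germs} and uniqueness we may assume that $(A,\fm)$ is local. The punctured spectrum $U$ has smaller dimension, so over $U$ the formal section is induced by some $a_U\in\Gamma(U,P)$.

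Suppose first that $A$ is complete. The component of $s$ at $\fm$ is then an element $a\in P$. Let $\fp$ be a closed point of $U$. Each $A/\fp^k$ is an arc, so over it $s$ is induced by an element of $P/\fp^kP$. Looking at the closed point shows that this element is the image of $a$. Hence $a$ and $a_U$ agree in $P_\fp/\fp^kP_\fp$ for every $k$, and therefore in $P_\fp$. Since $\fp$ was an arbitrary closed point of $U$, we have $a|_U=a_U$, and $a$ induces $s$.

In general, the complete case gives an element of $P\otimes\widehat A$. By uniqueness it agrees with $a_U$ on the punctured spectrum of $\widehat A$. Formal gluing \cite[Tag 05ES]{St} gives an element of $P$, which induces $s$.
\end{proof}

An isomorphism between the $1$-systems of two line bundles $P,P'$ gives a formal section of $\Hom(P,P')$ that is algebraic over arcs. By Lemma~\ref{arcs} it comes from a unique homomorphism $P\to P'$. This is invertible at every point, and by uniqueness it induces the given isomorphism over every $B\in\E_1$. This proves Theorem~\ref{test} for $r=1$. The same argument gives full faithfulness for $r=2$.

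\subsection{A Lefschetz property}
The next lemma is a form of the local Lefschetz comparison theorem; compare \cite[Exp.~IX]{SGA2} and \cite{BdJ}. We are free to choose the hypersurface, so no depth hypothesis is needed.

\begin{lemma}\label{lef}
Let $(A,\fm)$ be complete local of dimension $d\ge3$, with punctured spectrum $U$, and let $M$ be a finite $A$-module. Call $f\in\fm$ \emph{admissible} if $\dim A/f<d$ and $f$ annihilates $H^1_\fm(M)$ and $H^2_\fm(M)$.
\begin{enumerate}
\item[(a)] Every ideal $I$ with $\dim A/I<d$ contains an admissible element.
\item[(b)] If $f$ is admissible, then $\Gamma(U,M)\to\lim_k\Gamma(U,M/f^kM)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $A$ as a quotient of a complete regular local ring $R$ of dimension $c$. By local duality, $H^i_\fm(M)$ is the Matlis dual of $\Ext^{c-i}_R(M,R)$, whose support has dimension at most $i$. So the annihilator $J$ of $H^1_\fm(M)\oplus H^2_\fm(M)$ satisfies $\dim A/J\le2<d$. By prime avoidance, $IJ\fm$ contains an element lying in no prime $\fp$ with $\dim A/\fp=d$.

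(b) Put $C=\R\Gamma(U,M)$. For a complex $N$, let $T(N)$ be the derived limit of $\cdots\xrightarrow{f}N\xrightarrow{f}N$. The $f$-power torsion of $M$ is bounded, so there is a distinguished triangle
\[
  T(C)\lto C\lto \R\!\lim_k\R\Gamma(U,M/f^kM).
\]
The functor $T$ vanishes on modules killed by $f$. It also vanishes on finite modules, because $A$ is complete. Now $H^0(C)$ is an extension of $H^1_\fm(M)$ by a finite module, and $H^1(C)=H^2_\fm(M)$. Thus $T(C)=T(\tau^{\ge2}C)$ has no cohomology in degrees $0$ and $1$. Taking $H^0$ in the triangle gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{test}}
Let $L$ be a $2$-system on $A$. A \emph{model} of $L$ is a line bundle $P$ on $A$ with an isomorphism from its $2$-system to $L$. We must show that a model exists.

By full faithfulness, models are unique up to unique isomorphism. They are stable under base change. Apply Lemma~\ref{arcs} to $\Hom(P\otimes B,L_B)$ for each $B\in\E_2$. It shows that \emph{to make $P$ a model, it suffices to give a formal isomorphism $P\to L$ which is algebraic over every arc}. Since arcs are local, models glue in the Zariski topology, and we may speak of models over open subschemes.

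We use induction on $d=\dim A$, for all rings and systems at once. If $d\le2$, then $L_A$ is a model. Let $d\ge3$.

\subsubsection{Complete local rings}
Let $(A,\fm)$ be complete, with punctured spectrum $U$. By induction there is a model $P_U$ over $U$, and a model $P_B$ over each $A$-algebra $B$ of dimension less than $d$.

Choose a compatible sequence $e$ of generators of the modules $L_{A/\fm^k}$. Let $A\to B$ be a local homomorphism, with $B$ complete of dimension less than $d$. Then $P_B=\lim_kL_{B/\fm_B^k}$, so $e$ determines a generator $e_B$ of $P_B$. These generators are compatible with local homomorphisms between such algebras.

Extend $P_U$ to a finite $A$-module $M$, and let $f$ be admissible for $M$. By uniqueness of models, $P_{A/f^k}$ restricts on $U$ to $P_U/f^kP_U$. By Lemma~\ref{lef}(b) there is a unique section
\[
  e_U\in\Gamma(U,P_U)\quad\text{with}\quad
  e_U\bmod f^k=e_{A/f^k}|_U\quad\text{for all }k.
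\]
It does not depend on $f$, because a product of two admissible elements is admissible. Lemma~\ref{lef}(a) now gives
\begin{equation}\label{eq:quot}
  e_U\bmod I=e_{A/I}|_U\qquad\text{for every proper ideal $I$ with }\dim A/I<d .
\end{equation}
Taking for $I$ the closed points of $U$, we see that $e_U$ generates $P_U$.

Thus $e$ at $\fm$ and $e_U$ on $U$ together form a formal generator of $L$. We claim that it is algebraic over every arc $B$, so that it makes the trivial bundle a model. This is clear if $\Spec B$ maps into $U$. It is also clear if $\Spec B$ maps to the closed point, since $B$ is then an algebra over some $A/\fm^k$. In the remaining case $A\to B$ is local and $B/\fm B$ is Artinian. We have to show that $e_U$ and $e_B$ agree at the generic point of $B$.

By the existence of Cohen factorizations \cite[Theorem~1.1]{AFH}, the map factors as $A\to R\to B$, where $R$ is a complete Noetherian local ring, $A\to R$ is flat and local, $R/\fm R$ is regular, and $R\to B$ is surjective. Since $B/\fm B$ is Artinian, the kernel of $R\to B$ contains elements whose images form a system of parameters of $R/\fm R$. These images form a regular sequence. So the quotient $A'$ of $R$ by these elements is flat over $A$ \cite[Corollary to Theorem~22.5]{Ma}. We have obtained local homomorphisms
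\[
  A\lto A'\twoheadrightarrow B,
\]
with $A'$ complete and flat over $A$, and $A'/\fm A'$ Artinian. In particular $\dim A'=d$, and the punctured spectrum $U'$ of $A'$ is the inverse image of $U$.

Repeat the construction of $e_U$ over $A'$, using the module $M\otimes_AA'$ and the generators induced by $e$. This gives a section $e_{U'}$ of the pullback of $P_U$. The element $f$ is still admissible over $A'$, by flat base change for local cohomology and because $\dim A'/f=\dim A/f$. Modulo $f^k$, both $e_{U'}$ and the pullback of $e_U$ are the restriction of $e_{A'/f^k}$. By Lemma~\ref{lef}(b) they are equal. Finally, $B$ is a quotient of $A'$ of dimension one. So \eqref{eq:quot} for $A'$ says that $e_{U'}$ agrees with $e_B$ at the generic point of $B$. This proves the claim.

\subsubsection{Local rings}
Let $A$ be local of dimension $d$. We have models over $\widehat A$ and over the punctured spectrum $U$. They are uniquely isomorphic over the punctured spectrum of $\widehat A$. Formal gluing \cite[Tag 05ES]{St} gives an $A$-module $P$ inducing both, and $P$ is invertible by faithfully flat descent. The two models give a formal isomorphism $P\to L$. Every arc over $A$ either maps into $U$ or, being complete, is an arc over $\widehat A$. So the formal isomorphism is algebraic over arcs, and $P$ is a model.

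\subsubsection{Spreading out}
Let $A$ be arbitrary of dimension $d$. We now have a model $P_\fq$ over every local ring $A_\fq$. It suffices to find a model near a given prime $\fp$. Shrinking $\Spec A$, we may assume that all associated primes of $A$ are contained in $\fp$. Choose a generator of $P_\fp$. It induces a generator $e_\fr$ of $P_\fr$ for each $\fr\in\Ass A$.

Call a prime $\fq$ \emph{good} if $P_\fq$ has a generator that induces $e_\fr$ for all associated primes $\fr\subset\fq$, and \emph{bad} otherwise. Such a generator is unique. The prime $\fp$ is good, and generizations of good primes are good. We claim that
\begin{equation}\label{eq:finite}
  \text{the set of bad primes has finitely many minimal elements.}
\end{equation}
Granting this, the good primes form an open neighborhood $V$ of $\fp$. Their generators define a formal generator of $L$ over $V$. It is algebraic over every arc of $V$, because such an arc is an algebra over a local ring of $V$. So it gives a model over $V$, and the theorem follows.

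Let $\fq$ be a minimal bad prime. It is not an associated prime. All points of the punctured spectrum $U_\fq$ of $A_\fq$ are good, and by Lemma~\ref{germs} their generators glue. After trivializing $P_\fq$ we obtain a unit
\[
  u\in\Gamma(U_\fq,\cO)^\times ,\qquad\text{where}\quad A_\fq\subset\Gamma(U_\fq,\cO).
\]
Since $\fq$ is bad, $u$ and $u^{-1}$ do not both lie in $A_\fq$. Hence $A_\fq$ has depth exactly one. We prove \eqref{eq:finite} in two steps.

\smallskip\noindent\emph{Case 1: $A$ has a single associated prime $\fr$.}
Since $A$ is excellent, there is $t\notin\fr$ such that $A[1/t]$ is Cohen--Macaulay. The element $t$ is a nonzerodivisor. So the primes of depth one that contain $t$ belong to the finite set $\Ass(A/t)$. All other primes of depth one have height one. It therefore suffices to show that only finitely many primes of height one are bad.

We use a Nagata-type localization. Let $B$ be the localization of $A[T]$ at the complement of the union of the ideals $\fq[T]$ with $\operatorname{ht}\fq\le1$. Let $Q=(g_1,\dots,g_s)$ be a prime of $A[T]$ contained in this union, and let $N$ exceed all the degrees of the $g_i$. Then $\sum_i g_iT^{Ni}$ lies in one of the $\fq[T]$, and hence so does every $g_i$. Since $\operatorname{ht}\fq[T]=\operatorname{ht}\fq$, it follows that $\dim B\le1$. In particular $L_B$ is defined.

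The space $\Spec B$ is irreducible, and $e_\fr$ generates $L_B$ at its generic point. So $e_\fr$ extends to a generator of $L_B$ outside a finite set of points. Let $\fq$ have height one, with $\fq B$ outside this set. Trivialize $P_\fq$ and write $e_\fr=a/b$, with $a$ and $b$ nonzerodivisors of $A_\fq$. Then $a$ and $b$ generate the same ideal in $B_{\fq B}$. This ring is faithfully flat over $A_\fq$, so they generate the same ideal in $A_\fq$. Thus $\fq$ is good.

\smallskip\noindent\emph{Case 2: $A$ is arbitrary.}
Let $0=\bigcap_jI_j$ be a minimal primary decomposition, with $I_j$ primary to $\fr_j$. Put $A_j=A/I_j$, and let $C$ be the cokernel of $A\hookrightarrow\prod_jA_j$. Case~1 applies to $A_j$, with the local models $P_\fq/I_jP_\fq$ and the generator induced by $e_{\fr_j}$. A prime of $A_j$ which is good for $A$ is good for $A_j$.

Let $\fq\notin\Ass C$ be a minimal bad prime of $A$. Suppose that it were good for every $A_j$ with $I_j\subset\fq$. Then $u\bmod I_j$ would extend to a unit $u_j$ of $(A_j)_\fq$ for each such $j$. The class of $(u_j)$ in $C_\fq$ vanishes on $U_\fq$, and so it is zero, because $\fq\notin\Ass C$. Hence $u\in A_\fq$. In the same way $u^{-1}\in A_\fq$, a contradiction. Thus $\fq$ is bad for some $A_j$, and it is a minimal bad prime of $A_j$ because its proper generizations are good. By Case~1 there are finitely many such primes. As $\Ass C$ is finite, this proves \eqref{eq:finite} and Theorem~\ref{test}.\qed

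\begin{remark}\label{graded}
Theorem~\ref{test} also holds for $\PIC^\ZZ$, which as a groupoid is $\PIC(A)\times H^0(\Spec A,\ZZ)$. Indeed, evaluating a compatible system of degrees on residue fields gives a function $\Spec A\to\ZZ$, which determines the system. If $\fp\subset\fq$ are adjacent primes, the test ring $A_\fq/\fp A_\fq$ shows that the function takes the same value at both. So it is locally constant.
\end{remark}

\section{Fiber integration of gerbes}\label{sec:int}

\subsection{An extension principle}
Let $\mathcal M$ be a pseudo-functor from commutative rings to groupoids which preserves filtered colimits. Let $\M$ be the category of pairs $(A,x)$ with $x\in\mathcal M(A)$. A morphism $(A,x)\to(B,y)$ is a homomorphism $A\to B$ together with an isomorphism $x_B\cong y$. The category of objects under $(A,x)$ is therefore equivalent to the category of $A$-algebras.

Call a functor from $\M$ to spectra \emph{continuous} if it preserves filtered colimits. We write $\Map_\M$ for the space of natural transformations, and $\mathcal P$ for the functor $(A,x)\mapsto\PIC^\ZZ(A)$.

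\begin{proposition}\label{principle}
Let $F'\to F\to F''$ be a fiber sequence of continuous functors from $\M$ to spectra. Suppose that $F'(A,x)$ is $(2-d)$-connective whenever $A\in\E_d$, for $d=0,1,2$. Then
\[
  \Map_\M(\tau_{\ge0}F'',\mathcal P)\lto\Map_\M(\tau_{\ge0}F,\mathcal P)
\]
is an equivalence.
\end{proposition}

\begin{proof}
Let $\M^{\mathrm{ft}}$, $\M^{\mathrm e}$ and $\M_r$ be the full subcategories on which $A$ is, respectively, of finite type over $\ZZ$, in $\E$, and in $\E_r$. Note that $\M^{\mathrm{ft}}\subset\M^{\mathrm e}$. Let $H$ be either $\tau_{\ge0}F$ or $\tau_{\ge0}F''$.

The hypothesis on $\mathcal M$ gives $\M=\operatorname{Ind}(\M^{\mathrm{ft}})$. Since $H$ is continuous, both $H$ and its restriction to $\M^{\mathrm e}$ are left Kan extended from $\M^{\mathrm{ft}}$. On the other hand, limits of connective spectra are computed on underlying spaces. So Theorem~\ref{test} for $r=2$ and Remark~\ref{graded} say that $\mathcal P|_{\M^{\mathrm e}}$, as a functor to connective spectra, is right Kan extended from $\M_2$. Hence restriction gives equivalences
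\[
  \Map_\M(H,\mathcal P)\simeq\Map_{\M^{\mathrm e}}(H,\mathcal P)\simeq\Map_{\M_2}(H,\mathcal P).
\]

On $\M_2$ the functor $F'$ is connective. So $F'\to\tau_{\ge0}F\to\tau_{\ge0}F''$ is a cofiber sequence there, and it suffices to show that $\Map_{\M_2}(F',\mathcal P)$ is contractible.

By Theorem~\ref{test} for $r=1$, the map from $\mathcal P|_{\M_2}$ to the right Kan extension of $\mathcal P|_{\M_1}$ is objectwise an inclusion of connected components. Therefore
\[
  \Map_{\M_2}(F',\mathcal P)\lto\Map_{\M_1}(F',\mathcal P)
\]
is an inclusion of connected components. On $\M_1$ the functor $F'$ is $1$-connective, while $\mathcal P$ has no homotopy above degree one. So the target is the discrete group of natural homomorphisms $\pi_1F'\to\Gm$. This group is zero: $\pi_1F'$ vanishes on $\M_0$, and a unit of a Noetherian ring is determined by its images in Artinian algebras. The source contains the zero map, so it is contractible.
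\end{proof}

\subsection{Proof of Theorem~\ref{trunc}}
Let $\mathcal M(A)$ be the groupoid of $n$-families over $A$. It preserves filtered colimits, by the usual limit theorems \cite[8.8.2, 8.10.5, 11.2.6]{EGA} and \cite[Tag 05M5]{St}. Consider the fiber sequence
\[
  \Gamma(X,K_{\ge n+2})\lto K(X)\lto\Gamma(X,K_{\le n+1}).
\]
By \S\ref{sec:post} its terms are continuous. Over a Noetherian ring of dimension at most $d$, the first term has connectivity at least $(n+2)-(n+d)=2-d$. Proposition~\ref{principle} shows that the space of natural factorizations of $\lambda$ over affine bases is contractible. All three functors in the theorem are Zariski sheaves of connective spectra in the variable $S$. So the factorization extends uniquely to arbitrary bases.\qed

\subsection{The functor $\int_\pi$}
The map $\cK_{n+1}[n+1]\to K_{\le n+1}$ gives an additive functor
\[
  \gerb^n_X(\cK_{n+1})\lto\tau_{\ge0}\Gamma(X,K_{\le n+1})
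  \overset{\bar\lambda_\pi}{\lto}\PIC^\ZZ(S),
\]
which commutes with base change. Its values have degree zero. Indeed, the degree at $s\in S$ can be computed on the fiber $X_s$, and $H^{n+1}(X_s,\cK_{n+1})=0$ because $\dim X_s\le n$. The graded line bundles of degree zero form the Picard groupoid $\tors_S(\Gm)$. We have thus defined an additive functor
\[
  \int_\pi\colon\gerb^n_X(\cK_{n+1})\lto\tors_S(\Gm).
\]
By construction it fits into a commutative square, natural in the family:
\begin{equation}\label{eq:square}
\begin{tikzcd}
  \tau_{\ge0}\Gamma(X,K_{\ge n+1})\ar[r]\ar[d] & \tau_{\ge0}K(X)\ar[d,"\lambda_\pi"]\\
  \gerb^n_X(\cK_{n+1})\ar[r,"\int_\pi"'] & \PIC^\ZZ(S).
\end{tikzcd}
\end{equation}

\section{Comparison with the earlier constructions}\label{sec:comp}

\subsection{Proof of Theorem~\ref{compare}(i) and of Theorem~\ref{main}}
Evaluate the square \eqref{eq:square} on $\ell(L_0)\cdots\ell(L_n)$. By \eqref{eq:lift}, one path gives $\int_\pi L_0\cup\dots\cup L_n$ and the other gives \eqref{eq:pairing}. The resulting isomorphism is natural in the $L_i$ and in the family. This proves Theorem~\ref{compare}(i). Since $\cup$ is multi-additive and $\int_\pi$ is additive, Theorem~\ref{main} follows.\qed

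\begin{remark}\label{nis}
The proofs of Theorems~\ref{main} and~\ref{trunc} use three properties of the topology on $X$: descent for $K$, continuity, and the dimension bound of \S\ref{sec:post}. All three hold for the Nisnevich topology \cite[\S10]{TT}, \cite[\S3]{CM}. So the two theorems hold for Nisnevich sheaves and gerbes as well.
\end{remark}

\subsection{Proof of Theorem~\ref{compare}(ii)}
As before, it is enough to work naturally over affine bases. Let $\mathcal M(A)$ be the groupoid of pairs $(X,D)$ as in the statement. It preserves filtered colimits, and $D$ is an $(n-1)$-family. Let $i\colon D\to X$ be the inclusion. For a sheaf of spectra $H$ on $X$ we have $i_*i^{-1}H=i_*\Sph\otimes H$, and maps $i_*\Sph\to H$ are sections of $H$ with support in $D$.

The map $\cO(-D)\to\cO$ is an isomorphism away from $D$. So $-\ell(\cO(-D))$ is canonically a section $\delta$ of $K_{\ge1}$ with support in $D$. Its image in $\Gm[1]$ is $\cO(D)$. By additivity, its image in $K$-theory with support in $D$ is the class of $\cO_D$. Multiplication by $\delta$ and restriction to $D$ give maps
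\[
  \Gamma(X,K_{\ge m+1})\overset{\delta}{\longleftarrow}\Gamma(D,i^{-1}K_{\ge m})
  \overset{\rho}{\lto}\Gamma(D,K_{\ge m}),
\]
compatibly with $m$, and similarly for $K$ itself. Passing to the graded pieces for $m=n$, we get two additive functors
\[
  \int_\pi\circ\,\delta,\quad \int_{\pi|_D}\circ\,\rho\ \colon\
  \tau_{\ge0}\Gamma(D,i^{-1}\cK_n[n])\lto\PIC^\ZZ(A).
\]
Their composites with the restriction map from $\gerb^{n-1}_X(\cK_n)$ are the two functors of the statement. So it suffices to identify them.

Apply Proposition~\ref{principle} to
\[
  \Gamma(D,i^{-1}K_{\ge n+1})\lto\Gamma(D,i^{-1}K_{\ge n})\lto\Gamma(D,i^{-1}\cK_n[n]).
\]
This is allowed, because over a ring in $\E_d$ the first term has connectivity at least $(n+1)-(n-1+d)=2-d$. We may therefore compare the two functors on $\tau_{\ge0}$ of the middle term. By \eqref{eq:square}, there they become $\lambda_\pi\circ\delta$ and $\lambda_{\pi|_D}\circ\rho=\lambda_\pi\circ i_*\circ\rho$. Both $\delta$ and $i_*\circ\rho$ come from $K$-linear maps $i_*\Sph\otimes K\to K$, the second by the projection formula. Such a map is determined by a section of $K$ with support in $D$, and in both cases this section is the class of $\cO_D$. The resulting homotopy is natural in $(A,X,D)$, as required.\qed

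\smallskip
For $n=1$, parts (i) and (ii) give an isomorphism $\langle\cO(D),M\rangle\cong N_{D/S}(M|_D)$, as in Deligne's description of the pairing by norms.

\subsection{Proof of Theorem~\ref{compare}(iii)}
We may assume that $S$ is connected, with generic point $\eta$. The Gersten resolution identifies the spectral sequence of the Postnikov tower of $K$ with Quillen's coniveau spectral sequence from $E_2$ on \cite[\S2]{GS}. We fix signs by this identification; the opposite convention replaces the Gersten functor by its inverse.

Put $\cG=\tau_{\ge0}(\R\pi_*\cK_{n+1}[n+1])$, a sheaf on $S$. The functor $\int_\pi$ is induced by a map $\cG\to\Gm[1]$. So is the functor given by the pushforward of Gersten complexes \cite{Gi,Ro}, which induces $\pi_*$ on Chow groups, and so is the functor of \cite{AR}. We show that such a map is determined up to homotopy by its effect on $(\pi_1\cG)_\eta=H^n(X_\eta,\cK_{n+1})$, and then compute this effect.

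The sheaf $\pi_0\cG=\R^{n+1}\pi_*\cK_{n+1}$ vanishes at $\eta$ for dimension reasons. It also vanishes at each point $s$ of codimension one. To see this, let $R=\cO_{S,s}$, with uniformizer $\varpi$. By the Gersten resolution, the stalk at $s$ is generated by the classes of the closed points $x$ of the special fiber of $X_R$. The regular local ring $\cO_{X,x}$ has a regular quotient of dimension one in which $\varpi\ne0$. One finds it by induction, since a regular local ring of dimension at least two has infinitely many primes generated by a regular parameter, and only finitely many of them contain a given nonzero element. The closure $Z\subset X_R$ of the spectrum of this quotient is integral, proper and flat over $R$, and has finite generic fiber. So $Z$ is finite over $R$, hence semilocal. The point $x$ is a Cartier divisor on $Z$ and is therefore principal. Thus its class is zero.

Now apply $\R\!\Hom(\pi_0\cG,-)$ to the divisor sequence
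\[
  0\lto\Gm\lto\eta_*k(\eta)^\times\lto\bigoplus_{s\in S^{(1)}}s_*\ZZ\lto0 .
\]
The two vanishing statements give $\Ext^1(\pi_0\cG,\Gm)=0$. Hence a map $\cG\to\Gm[1]$ is determined up to homotopy by the induced map $\pi_1\cG\to\Gm$, and the latter is determined by its stalk at $\eta$.

The group $H^n(X_\eta,\cK_{n+1})$ is a quotient of $\bigoplus_xk(x)^\times$, where $x$ runs through the closed points of $X_\eta$. The Gersten pushforward and the functor of \cite[\S4.4]{AR} both act on it by the product of the norms $k(x)^\times\to k(\eta)^\times$. By \eqref{eq:square}, the functor $\int_\pi$ acts by
\[
  H^n(X_\eta,\cK_{n+1})\cong\pi_1\Gamma(X_\eta,K_{\ge n+1})\lto K_1(X_\eta)
  \overset{\pi_*}{\lto}k(\eta)^\times .
\]
The first arrow is an edge map of the Postnikov spectral sequence. By the identification above, it is induced by the pushforwards $K_1(k(x))\to K_1(X_\eta)$. So the composite is again the product of the norms.\qed

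\section{Three counterexamples}\label{sec:ex}

In this section we work over $\CC$.

\subsection{The \'etale topology}

\begin{proposition}\label{etale}
For the projection $\pi\colon\PP^1\times\PP^1\to\PP^1$, the Deligne pairing does not factor through any additive functor on \'etale $\cK_2$-gerbes.
\end{proposition}

\begin{proof}
Let $R$ be a strictly henselian local $\CC$-algebra and let $m\ge1$. By the theorems of Gabber \cite{Gab} and Suslin \cite{Su}, we have $K_3(R;\ZZ/m)=0$, and the Bockstein $K_2(R;\ZZ/m)\to\mu_m$ is bijective. Hence $K_2(R)$ is uniquely divisible, and the \'etale cohomology groups of $\cK_2$ are $\mathbb Q$-vector spaces. They have no nonzero homomorphism to $\Pic(\PP^1)=\ZZ$. But $\langle\cO(1,0),\cO(0,1)\rangle\cong\cO(1)$ by \eqref{eq:pairing}.
\end{proof}

\subsection{Integration with values in $\cK_2$-gerbes}
Let $N$ be the affine line with the points $0$ and $1$ identified. Let $C$ be the union of two affine lines, with the point $0$ of each glued to the point $1$ of the other. The natural map $g\colon C\to N$ is finite \'etale of degree two. It is classical that $K_3$ of the ground field contributes to $K_2$ of such curves; see \cite{We80}.

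Let $r\colon K_3(\CC)\to\RR$ be the Beilinson regulator, and fix $\beta\in K_3(\CC)$ with $r(\beta)\ne0$. The regulator is rigid \cite{Be}: if $V$ is connected of finite type over $\CC$ and $\alpha\in K_3(V)$, then $r(\alpha|_v)$ does not depend on the closed point $v$. (It suffices to check this on smooth connected curves, where the real Deligne cohomology group $H^1_{\mathcal D}(V,\RR(2))$ is that of a point.)

\begin{proposition}\label{weight2}
There is an element $\gamma\in H^0(N,\cK_2)$ of infinite order with $g^*\gamma=0$. Consequently, for the smooth projective morphism $\pi\colon X=C\times\PP^n\to N$, there is no additive functor
\[
  I\colon\gerb^{n+1}_X(\cK_{n+2})\lto\gerb^1_N(\cK_2)
\]
with a natural isomorphism $I(\cO(1)^{\cup n}\cup\pi^*G)\cong 2G$.
\end{proposition}

The last isomorphism is the projection formula, since $c_1(\cO(1))^n$ has degree two on the fibers.

\begin{proof}
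The conductor square of $N$ has a Mayer--Vietoris boundary map $\partial\colon K_0(\CC)^2\to K_{-1}(N)$. Put $\zeta=\partial(1,0)$, and let $\gamma$ be the section of $\cK_2$ defined by $\zeta\beta\in K_2(N)$. At a node of $C$, the normalization of the local ring is a product of two rings, so $(1,0)$ lifts to its $K_0$. Hence $g^*\zeta$ vanishes in this local ring. It also vanishes away from the nodes. Thus $g^*\gamma=0$.

Let $R$ be the local ring of $N$ at the node, and let $\widetilde R$ be its normalization. Excision for homotopy $K$-theory \cite{We89} gives an exact sequence
\[
  K_3(\widetilde R)\oplus K_3(\CC)\lto K_3(\CC)^2\overset{\partial}{\lto}KH_2(R),
\]
and the image of $\zeta\beta$ in $KH_2(R)$ is $\pm\partial(\beta,0)$. The ring $\widetilde R$ is a localization of $\CC[t]$. So by rigidity the homomorphism $(a,b)\mapsto r(a)-r(b)$ vanishes on the image of the first map. It does not vanish on any nonzero multiple of $(\beta,0)$. Hence $\gamma$ has infinite order.

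Finally, the functor $G\mapsto I(\cO(1)^{\cup n}\cup\pi^*G)$ would kill the element $\gamma$ of $\pi_2\gerb^1_N(\cK_2)=H^0(N,\cK_2)$, whereas $G\mapsto2G$ does not.
\end{proof}

\subsection{Gerbes which are not horizontal}
In \cite{AR} a gerbe is called horizontal if it becomes trivial locally on the base. The construction given there applies to horizontal gerbes, and in the smooth case every $\cK_2$-gerbe is horizontal. This fails over singular bases.

\begin{proposition}\label{nonhorizontal}
For the smooth projective morphism $\pi\colon C^4\times\PP^1\to N^4$, of relative dimension one, we have $\R^2\pi_*\cK_2\ne0$.
\end{proposition}

\begin{proof}
Let $s\in N^4$ be the point whose four coordinates are the node. Put $Y=C^4\times_{N^4}\Spec\cO_{N^4,s}$, a semilocal affine scheme. The stalk of $\R^2\pi_*\cK_2$ at $s$ is $H^2(\PP^1_Y,\cK_2)$, which contains $H^2(Y,\cK_2)$ as a direct summand. We show that this summand is nonzero.

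Let $z$ generate $\pi_{-1}\Gamma(C,\Sph)=H^1(C,\ZZ)\cong\ZZ$, and let $z_1,\dots,z_4$ be its pullbacks to $Y$. Consider
\[
  \xi=z_1z_2z_3z_4\,\beta\in\pi_{-1}\Gamma(Y,K_{\ge3}).
\]
By rigidity, $r$ defines a map of sheaves $\cK_3\to\RR$ on $C^4$, and hence on $Y$. It sends $\xi$ to $r(\beta)z_1z_2z_3z_4\in H^4(Y,\RR)$. To compute this group, resolve $\RR$ on $C$ by the constant sheaves on the two lines and on the two nodes. The fourth external power of this resolution consists of sums of constant sheaves on irreducible closed subsets of $C^4$. Each of these subsets meets $Y$ in a nonempty irreducible set. So $H^*(Y,\RR)=H^*(C,\RR)^{\otimes4}$, and $\xi\ne0$.

The group $\pi_1\Gamma(Y,K_{\ge2})$ injects into $K_1(Y)$, because $\pi_2\Gamma(Y,K_{\le1})=0$. Its image consists of locally trivial classes. Since $K_1(Y)=\cO(Y)^\times$, the group is zero. Therefore $z_3z_4\beta$, and with it $\xi$, maps to zero in the homotopy of $\Gamma(Y,K_{\ge2})$. The exact sequence
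\[
  H^2(Y,\cK_2)\lto\pi_{-1}\Gamma(Y,K_{\ge3})\lto\pi_{-1}\Gamma(Y,K_{\ge2})
\]
now shows that $H^2(Y,\cK_2)\ne0$.
\end{proof}

\end{document}
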